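# The sharp Bernstein–von Mises theorem for mean-field variational Bayes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Yang bounded the Kullback–Leibler divergence between the mean-field posterior of a latent variable model and a Gaussian centred at the maximum likelihood estimator by $n^{-1/2}$, up to logarithms. We show that the true rate is $1/n$ and find the limit law of $n$ times the divergence. In growing dimension $d$ we prove the bound $Cd^2/n$, identify its leading term, and show that a Gaussian mixture attains it. An explicit shift of the centre reduces the error to $Cd/n$. The posterior need not be log-concave.

## 1. Introduction

Observations $X_1,\dots,X_n$ and latent variables $S_1,\dots,S_n$ are modelled as independent pairs with density $p(x,s\mid\theta)$. The parameter $\theta\in\Theta\subset\mathbb R^d$ has prior density $\pi$. Mean-field variational Bayes minimises the KL divergence to the joint posterior over all laws $\bigotimes_jq_j(\theta_j)\otimes\bigotimes_i\nu_i(s_i)$.

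Let $\hat Q$ be the $\theta$-marginal of any minimiser, $\hat\theta_{VB}$ its mean, and $\hat\theta$ the maximum likelihood estimator (MLE). Let $D^*$ be the diagonal part of the complete-data information matrix, and put $Q^*=\mathcal N(\hat\theta,(nD^*)^{-1})$.

### Previous results

Wang and Blei [3] gave a qualitative normal limit theorem. The main theorem of Han and Yang [1] states that, for fixed $d$ and with probability at least $1-CM^{-2}$,
$$\mathrm{KL}(\hat Q\|Q^*)\le CM^3(\log n)^{d+3}/\sqrt n .$$
They deduce that $|\hat\theta_{VB}-\hat\theta|\lesssim n^{-3/4}$, up to logarithms. The best later results I know of are the following.

- Zhang and Yang [2] allow misspecification. They obtain $CM^3(\log n)^3/\sqrt n$ for the divergence and $O((\log n)^{9/2}/n)$ for the mean.
- Yan, Xu and Wang [4] let $d$ grow, with Gaussian factors $q_j$. Their error terms, on the scale of KL or squared total variation, are of order $\sqrt{d^3/n}$.
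- Sheng, Wu, González-Sanz and Nutz [5] treat globally strongly log-concave posteriors without local latent variables. For Lipschitz Hessians, their stability inequality gives a Wasserstein bound of order $d/n$. This is the transport analogue of a KL bound $d^2/n$.

For the exact posterior, the threshold $d^2\ll n$ and high-dimensional skew corrections are due to Katsevich [6]. Full-covariance Gaussian variational inference is analysed in [7].

### New results

| Quantity, with latent variables | Previously | This paper |
|---|---|---|
| $\mathrm{KL}(\hat Q\Vert Q^*)$, fixed $d$ | $(\log n)^3/\sqrt n$ | $1/n$, with exact limit law |
| $\hat\theta_{VB}-\hat\theta$, fixed $d$ | $O((\log n)^{9/2}/n)$ | $b^*/n+o_P(1/n)$, with $b^*$ explicit |
| Gaussian approximation, growing $d$ | $\sqrt{d^3/n}$ | $d^2/n$, with matching lower bound |
| The same, after shifting the centre | — | $d/n$ |

Our moment condition on the latent variables is locally uniform in $\theta$, whereas that of [1] is stated under the true parameter only. Some such change is unavoidable: Section 8 gives a model that satisfies the stated hypotheses of [1] and in which $\mathrm{KL}(\hat Q\|Q^*)\not\to0$.

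**Method and credit.** The proof in [1] approximates the value of the variational objective, which loses a square root. We instead construct a skewed product law at which the gradient of the objective almost vanishes, and prove local strong convexity. Profiling out the latent factors, and controlling tails one coordinate at a time, are ideas from [1]. Using transport maps to make mean-field problems convex comes from [8, 9, 5].

## 2. Statements

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a multilinear form, and $\|U\|_p=(E|U|^p)^{1/p}$. Put
$$\ell(\theta)=\sum_i\log p(X_i\mid\theta),\qquad p_i^\theta(s)=p(s\mid X_i,\theta),\qquad \lambda_i(\theta,s)=\log p_i^\theta(s).$$

### A deterministic theorem

Fix $m\in\{3,4\}$, $a,\delta\in(0,1]$ and $L\ge1$. **Condition R($m$)** requires $\nabla\ell(\hat\theta)=0$, the inclusion $B=\{|\theta-\hat\theta|\le\delta\}\subset\Theta$, and the following.

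**(R1)** On $B$ we have $\ell\in C^m$, $\log\pi\in C^{m-2}$, and
$$-\nabla^2\ell\succeq anI,\qquad \|\nabla^k\ell\|\le Ln\ \ (2\le k\le m),\qquad \|\nabla^k\log\pi\|\le Ld\ \ (1\le k\le m-2).$$

**(R2)** For each $i$, the set $\{p_i^\theta>0\}$ does not depend on $\theta\in B$, and on it $\lambda_i(\cdot,s)\in C^m(B)$. The envelope $G_i=\max_{1\le k\le m}\sup_B\|\nabla^k\lambda_i\|^{1/k}$ satisfies $\sup_{\theta\in B}\int G_i^{m+1}p_i^\theta\,ds<\infty$. For all $\theta,\theta'\in B$, $1\le k\le m$ and unit vectors $u,u_1,\dots,u_k$,
$$\frac1n\sum_i\int\big|\nabla^k\lambda_i(\theta,s)[u_1,\dots,u_k]\big|^{m/k}p_i^{\theta'}(s)\,ds\le L,\tag{1}$$
$$\max_i\int\big|\nabla^2\lambda_i(\theta,s)[u,u]\big|\,p_i^{\hat\theta}(s)\,ds\le Ln/d.\tag{2}$$

**(R3)** The function $f=\pi e^{\ell}/(\pi e^\ell)(\hat\theta)$, extended by zero outside $\Theta$, satisfies
$$\sup_{B^c}f\le1,\qquad\int_{B^c}|\theta-\hat\theta|^2f\,d\theta\le e^{-an}.$$

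Condition (R2) is empty when there are no latent variables. By Jensen's inequality, (2) follows from (1) if $m=4$ and $d^2\le n$, or if $m=3$ and $d^3\le n$.

Let $H=-\nabla^2\ell(\hat\theta)/n$ and
$$D_j(\theta;x)=-\int\partial_j^2\log p(x,s\mid\theta)\,p(s\mid x,\theta)\,ds .$$
Let $D(\theta)$ be the diagonal matrix with entries $D_j(\theta)=n^{-1}\sum_iD_j(\theta;X_i)$, and write $D=D(\hat\theta)$. Define the bias and skewness vectors by
$$b=H^{-1}\,\nabla\log\frac{\pi(\theta)}{\sqrt{\det D(\theta)}}\bigg|_{\theta=\hat\theta},\qquad \kappa_j=\frac1{nD_j^{3/2}}\sum_i\int\partial_j^3\log p(X_i,s\mid\hat\theta)\,p_i^{\hat\theta}(s)\,ds .$$
Let $\hat N$ be the Gaussian with the same mean and covariance as $\hat Q$. It minimises $\mathrm{KL}(\hat Q\|\cdot)$ over all Gaussians. Put $\sigma_j^2=nD_j\operatorname{Var}_{\hat Q}(\theta_j)$.

**Theorem 1.** There are $c_0,C>0$, depending only on $(a,\delta,L)$, with the following property. Assume R($m$) and $d^2\le c_0n$. Put $\varepsilon=d/\sqrt n$ if $m=3$, and $\varepsilon=d^{3/2}/n$ if $m=4$. Then $|b|\le Cd$, $\max_j|\kappa_j|\le C$, and
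$$\sqrt n\,\Big|\hat\theta_{VB}-\hat\theta-\frac bn\Big|+\Big(\sum_j(\sigma_j-1)^2\Big)^{1/2}+\Big|\sqrt{\mathrm{KL}(\hat Q\|\hat N)}-\frac{|\kappa|}{\sqrt{12n}}\Big|\le C\varepsilon.\tag{3}$$
For every $x\in\mathbb R^d$, the Gaussian $Q_x=\mathcal N(\hat\theta+x/n,(nD)^{-1})$ satisfies
$$\Bigg|\sqrt{\mathrm{KL}(\hat Q\|Q_x)}-\sqrt{\frac{(x-b)^\top D(x-b)}{2n}+\frac{|\kappa|^2}{12n}}\Bigg|\le C\varepsilon.\tag{4}$$
In particular, $\mathrm{KL}(\hat Q\|Q_0)\le Cd^2/n$. If $m=4$, then also $\mathrm{KL}(\hat Q\|Q_b)\le Cd/n$.

### Fixed dimension

Let the $X_i$ be i.i.d., not necessarily from the model. Write $\mathbb P,\mathbb E$ for their law and expectation, and $l(\theta,x)=\log p(x\mid\theta)$. Let $B^*\subset\Theta$ be a closed ball centred at $\theta^*$.

**(A1)** The prior density is bounded, has a finite second moment, and is positive and $C^1$ on $B^*$.

**(A2)** We have $l(\cdot,x)\in C^3(B^*)$, $\mathbb E\nabla l(\theta^*,X)=0$ and $H^*=-\mathbb E\nabla^2l(\theta^*,X)\succ0$. The first two derivatives at $\theta^*$ are in $L^2$, and $\sup_{B^*}\|\nabla^3l\|\in L^{4/3}$.

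**(A3)** The set $\{s:p(s\mid x,\theta)>0\}$ does not depend on $\theta\in B^*$, and on it $\log p(s\mid x,\cdot)\in C^3(B^*)$. With $G(x,s)=\max_{1\le k\le3}\sup_{B^*}\|\nabla^k\log p(s\mid x,\cdot)\|^{1/k}$, the function
$$K(x)=\sup_{\theta\in B^*}\int G(x,s)^4p(s\mid x,\theta)\,ds$$
is integrable.

**(A4)** For every $\eta>0$ there are $c,C>0$ such that
$$\mathbb P\Big(\sup_{|\theta-\theta^*|\ge\eta}\ell(\theta)>\ell(\theta^*)-cn\Big)\le Cn^{-1/3}.$$

The Hellinger condition of [1] forces $\Theta$ to be bounded. So (A1) adds to [1] only the continuity of $\nabla\pi$, which is also assumed in [2]. Condition (A2) is weaker than its counterpart in [1]. Condition (A4) is the standard consequence of Hellinger separation and bracketing [10]. Condition (A3) asks for fewer moments of the second and third derivatives than [1], but it is locally uniform in $\theta$.

Put $D_j^*(\theta)=\mathbb ED_j(\theta;X)$, so that $D^*=D^*(\theta^*)$. Define $b^*,\kappa^*$ like $b,\kappa$, with $\theta^*$ in place of $\hat\theta$ and expectations in place of sample averages. Let $\xi$ be a centred Gaussian vector with the same covariance as
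$$\Big(\big\{D_j(\theta^*;X)+\nabla D_j^*(\theta^*)^\top(H^*)^{-1}\nabla l(\theta^*,X)\big\}\big/D_j^*\Big)_{j\le d}.$$

**Theorem 2.** Assume (A1)–(A4).

(a) With probability at least $1-Cn^{-1/3}$, we have $\mathrm{KL}(\hat Q\|Q_0)\le C/n$ and $|\hat\theta_{VB}-\hat\theta|\le C/n$. For $1\le M\le n^{1/6}$, with probability at least $1-CM^{-2}$,
$$\mathrm{KL}(\hat Q\|Q^*)\le CM^2/n .$$

(b) In probability, $n(\hat\theta_{VB}-\hat\theta)\to b^*$ and $n\,\mathrm{KL}(\hat Q\|\hat N)\to|\kappa^*|^2/12$. In distribution,
$$n\,\mathrm{KL}(\hat Q\|Q^*)\ \longrightarrow\ \tfrac12\,b^{*\top}D^*b^*+\tfrac1{12}|\kappa^*|^2+\tfrac14|\xi|^2 .$$

Thus $1/n$ is the exact rate unless all three terms vanish. If $\kappa^*\ne0$, no Gaussian achieves a faster rate. The range $M\le n^{1/6}$ covers every case in which the bounds of [1, 2] tend to zero.

### Sharpness in the dimension

**Theorem 3.** Let $S\sim\mathrm{Bernoulli}(1/2)$, $X\mid S\sim\mathcal N(S\theta,I_d)$ and $\pi=\mathcal N(0,I_d)$. Let the data come from a parameter with $|\theta^*|=1$. There are absolute constants such that, if $d_0\le d\le c\sqrt n$, then with probability at least $1-Ce^{-c\sqrt n}$ Condition R(4) holds and
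$$c\frac dn\le|\hat\theta_{VB}-\hat\theta|\le C\frac dn,\qquad c\frac{d^2}n\le\inf_\Sigma\mathrm{KL}\big(\hat Q\,\|\,\mathcal N(\hat\theta,\Sigma)\big)\le C\frac{d^2}n,\qquad \mathrm{KL}(\hat Q\|Q_b)\le C\frac{d^3}{n^2}.$$

So when $d$ is a small constant times $\sqrt n$, no Gaussian centred at the MLE has vanishing error, while the error of $Q_b$ still vanishes.

## 3. Profiling out the latent variables

In Sections 3–5 the data are fixed and R($m$) holds. The symbol $E$ refers to auxiliary random vectors. Constants $C,c$ depend only on $(a,\delta,L)$. We choose $c_0$ last; since $n\ge1/c_0$, we may assume that $n$ is large.

For a random vector $\vartheta$ with $|\vartheta-\hat\theta|\le\delta/2$, define
$$\zeta_i(\vartheta)=\int e^{E\lambda_i(\vartheta,s)}\,ds,\qquad \nu_i^\vartheta(s)=e^{E\lambda_i(\vartheta,s)}/\zeta_i(\vartheta).$$
For every density $\nu$,
$$E\,\mathrm{KL}(\nu\|p_i^\vartheta)=\mathrm{KL}(\nu\|\nu_i^\vartheta)-\log\zeta_i(\vartheta).\tag{5}$$
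We differentiate in $\vartheta$ along bounded random directions $U_1,\dots,U_k$. Exponents $p_l\in[1,\infty]$ always satisfy $\sum_l1/p_l\le1$.

**Lemma 1.** (i) The functional $\log\zeta_i$ is $m$ times differentiable. Its derivatives are continuous under uniform convergence of $\vartheta$, uniformly over directions with $\|U_l\|_{p_l}\le1$.

(ii) Suppose $E|\vartheta-\hat\theta|^2\le C_0d/n$. Then, with $C$ depending also on $C_0$, we have $\nu_i^\vartheta\le C\,Ep_i^\vartheta$ and
$$\Big|\sum_i(\log\zeta_i)^{(k)}(\vartheta)[U_1,\dots,U_k]\Big|\le Cn\prod_l\|U_l\|_{p_l}\qquad(1\le k\le m).$$

*Proof.* (i) Jensen's inequality gives $e^{E\lambda_i(\vartheta,s)}\le Ep_i^\vartheta(s)$. For fixed $s$, the derivatives of the left side are continuous in the stated sense, and they are bounded by $C(1+G_i)^mEp_i^\vartheta$. This majorant is continuous in $\vartheta$ pointwise. It is also continuous in $L^1(ds)$, by Scheffé's lemma and the bounded $(m+1)$th moment of $G_i$. By generalised dominated convergence, the derivatives of the integrand are continuous in $L^1(ds)$. This justifies differentiation under the integral and proves (i).

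(ii) Since $\zeta_i=1$ at every constant vector, $\int\nabla\lambda_i(\hat\theta,s)p_i^{\hat\theta}\,ds=0$. Jensen's inequality, Taylor's formula and (2) give
$$-\log\zeta_i(\vartheta)\le E\,\mathrm{KL}(p_i^{\hat\theta}\|p_i^\vartheta)\le\frac{Ln}{2d}E|\vartheta-\hat\theta|^2\le C .$$
Hence $\nu_i^\vartheta\le C\,Ep_i^\vartheta$. So (1) holds, up to a constant, with $\nu_i^\vartheta$ in place of $p_i^{\theta'}$.

For nonempty $I\subset\{1,\dots,k\}$, put $\beta_I(i,s)=E\,\nabla^{|I|}\lambda_i(\vartheta,s)[U_l:l\in I]$. Then
$$(\log\zeta_i)^{(k)}(\vartheta)[U_1,\dots,U_k]=\sum_{\mathcal P}\operatorname{cum}_{\nu_i^\vartheta}\big(\beta_I(i,\cdot):I\in\mathcal P\big),\tag{6}$$
a sum of joint cumulants over the partitions $\mathcal P$ of $\{1,\dots,k\}$.

Let $\rho=n^{-1}\sum_i\delta_i\otimes\nu_i^\vartheta$. By Minkowski's integral inequality and (1),
$$\|\beta_I\|_{L^{m/|I|}(\rho)}\le C\,E\prod_{l\in I}|U_l|\le C\prod_{l\in I}\|U_l\|_{p_l}.$$
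A cumulant is a linear combination of products of moments, and $\sum_{I\in\mathcal P}|I|/m\le1$. Hölder's inequality, applied first in $s$ and then in $i$, completes the proof. ∎

The argument for (i) also shows that $D_j(\theta)$ is $C^1$ and can be differentiated under the integral.

Write $\langle\cdot\rangle_i$ for integration against $p_i^{\hat\theta}$, with all derivatives taken at $\hat\theta$. Differentiating $\int p_i^\theta\,ds=1$ twice gives
$$H_s:=-\frac1n\sum_i\langle\nabla^2\lambda_i\rangle_i=\frac1n\sum_i\langle\nabla\lambda_i\nabla\lambda_i^\top\rangle_i\succeq0 .$$
So $D=\operatorname{diag}(H+H_s)$ and $a\le D_j\le C$. With $T=n^{-1}\big(\nabla^3\ell(\hat\theta)+\sum_i\langle\nabla^3\lambda_i\rangle_i\big)$, we have $\kappa_j=T_{jjj}D_j^{-3/2}$ and
$$-\partial_lD_j(\hat\theta)=T_{jjl}+\frac1n\sum_i\langle\partial_j^2\lambda_i\,\partial_l\lambda_i\rangle_i .\tag{7}$$
By (R1), (1) and Hölder's inequality, $|\kappa_j|\le C$ and $|\nabla D_j(\hat\theta)|\le C$. Hence $|b|\le Cd$.

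We now standardise. Put
$$\Delta=(nD)^{-1/2},\quad \theta(y)=\hat\theta+\Delta y,\quad A=D^{-1/2}HD^{-1/2}\succeq cI,\quad \tau=\kappa/\sqrt n,$$
$$\Phi(Y)=E\ell(\theta(Y))-\ell(\hat\theta)+\sum_i\log\zeta_i(\theta(Y)).$$
If $|\Delta Y|\le\delta/2$ and $E|Y|^2\le Cd$, then Lemma 1 and (R1) give
$$\big|\Phi^{(k)}(Y)[U_1,\dots,U_k]\big|\le Cn^{1-k/2}\prod_l\|U_l\|_{p_l}\qquad(3\le k\le m).\tag{8}$$

Let $Z$ have i.i.d. bounded symmetric coordinates of variance $v$. Call $U$ *separable* if each $U_j$ is a bounded function of $Z_j$.

**Lemma 2.** We have $\Phi'(0)=0$. For separable $Y$ and $U$,
$$-\Phi''(0)[Y,U]=\sum_j\operatorname{Cov}(Y_j,U_j)+(EY)^\top A\,EU,$$
$$\Phi'''(0)[Z,Z,U]=\sum_j\tau_jE[(Z_j^2-v)U_j]-v\,\nabla\log\det D(\hat\theta)\cdot\Delta EU .$$

*Proof.* The first claim follows from $\nabla\ell(\hat\theta)=0$ and $\langle\nabla\lambda_i\rangle_i=0$. By (6),
$$\Phi''(0)[Y,U]=-nE\big[(\Delta Y)^\top(H+H_s)\Delta U\big]+n(\Delta EY)^\top H_s\,\Delta EU .$$
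Independence of the coordinates and $n\Delta_j^2D_j=1$ give the second claim.

Since $EZ=0$, every term of (6) in which $Z$ forms a block on its own vanishes at $\vartheta=\hat\theta$. Thus
$$\Phi'''(0)[Z,Z,U]=nE\,T[\Delta Z,\Delta Z,\Delta U]+v\sum_{i,j,l}\Delta_j^2\Delta_l\,\langle\partial_j^2\lambda_i\,\partial_l\lambda_i\rangle_i\,EU_l .$$
Here $E[Z_jZ_kU_l]=0$ for $j\ne k$, and $E[Z_j^2U_l]=vEU_l+\mathbf 1_{j=l}E[(Z_j^2-v)U_j]$. Now apply (7). ∎

## 4. Localisation

Regard $f$ as a function of $y$. Up to an additive constant, the variational objective is
$$\mathcal J(q,\nu)=\int q\Big(\log\frac qf+W_\nu\Big)dy,\qquad W_\nu(y)=\sum_i\mathrm{KL}(\nu_i\|p_i^{\theta(y)})\ge0 .$$
Let $(q,\nu)$ be a minimiser and $J$ the minimum. Testing the uniform law on $[-\frac12,\frac12]^d$ with the latent factors $p_i^{\hat\theta}$ gives $J\le Cd$, by (R1) and (1).

Let $f_j$ be the $j$th marginal of $f$. We claim that
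$$q_j\le e^Jf_j .\tag{9}$$
With all other factors fixed, the objective is $\int q_j(\log q_j+\Xi)$, where
$$\Xi(t)=\int q_{-j}\Big(\log\frac{q_{-j}}{f(t,\cdot)}+W_\nu(t,\cdot)\Big)\ge-\log f_j(t)$$
by Jensen's inequality. The Gibbs variational principle gives $J=-\log\int e^{-\Xi}$ and $q_j=e^{J-\Xi}$. This proves (9), with no use of smoothness.

By (R1), $f(y)\le e^{Cd-c|y|^2}$ when $\theta(y)\in B$. With (R3), this gives $f\le e^{Cd}$ everywhere and, for $R^2\ge d$,
$$\int_{|y|>R}(d+|y|^2)f\,dy\le e^{Cd-cR^2}+(Cn)^{d/2+1}e^{-an}.$$
Take $R^2=C_1(d+\log n)$ with $C_1$ large. Then
$$(1+e^J)\int_{|y|>R}(d+|y|^2)f\,dy\le n^{-20},\qquad e^{-R^2/2}\le n^{-40}.\tag{10}$$
Also $R^2d/n\le C_1(c_0+\sqrt{c_0})$, so $R\sqrt{d/n}$ can be made as small as we wish. Call a quantity *negligible* if it is $O(n^{-10})$.

**Lemma 3.** Let $\bar q$ be $q$ conditioned on $\Omega=[-R,R]^d$; it is a product law. Then
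$$\mathcal J(\bar q,\nu)\le J+O(n^{-10}),\qquad \int|y|^2\bar q\le Cd.$$
The means, variances and entropies of $q$ and $\bar q$ differ negligibly.

*Proof.* By (9) and (10), $\alpha_j:=q(|y_j|>R)\le n^{-20}$, and so $\alpha:=q(\Omega^c)\le dn^{-20}$. On $\Omega^c$ we use $q\log(q/f)\ge-f$ and $W_\nu\ge0$. This gives
$$J\ge(1-\alpha)\big\{\mathcal J(\bar q,\nu)+\log(1-\alpha)\big\}-n^{-20},$$
which proves the first claim.

Since $\theta(\Omega)\subset B$, it follows that $\int\bar q\log\bar q+c\int|y|^2\bar q\le Cd$. Comparison with a Gaussian gives $\int\bar q\log\bar q+\frac c2\int|y|^2\bar q\ge-Cd$. Hence $\int|y|^2\bar q\le Cd$ and $\mathrm{KL}(\bar q\|\gamma)\le Cd$, where $\gamma=\varphi^{\otimes d}$ is the standard Gaussian density. The claim about means and variances now follows from (9) and (10).

For the entropy, use (9) and Jensen's inequality for the nondecreasing convex function $x\log_+x$:
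$$-\int_{|t|>R}\varphi\ \le\ \int_{|t|>R}q_j\log\frac{q_j}\varphi\ \le\ \int_{|y_j|>R}e^Jf\log_+\frac{e^Jf}\gamma\ \le\ Cn^{-20}.$$
The integral over $|t|\le R$ equals $(1-\alpha_j)\{\mathrm{KL}(\bar q_j\|\varphi)+\log(1-\alpha_j)\}$. Summing over $j$ shows that $\mathrm{KL}(q\|\gamma)-\mathrm{KL}(\bar q\|\gamma)$ is negligible. So is the difference of second moments, and therefore so is the difference of entropies. ∎

## 5. Proof of Theorem 1

**Step 1: a comparison law.** Let the $Z_j$ be independent standard normals conditioned on $[-R,R]$, with density $\varphi_R$ and variance $v$. Their moments of fixed order at most $12$ differ from the Gaussian moments by $O(n^{-30})$. Put
$$h_j=Z_j^2-v,\qquad \mu=D^{1/2}b/\sqrt n,\qquad t_j(z)=z+\mu_j+\frac{\tau_j}6(z^2-v),\qquad V_j=t_j(Z_j).$$
Since $|\tau_j|R\le CR/\sqrt n$ is small, $t_j'\in[\frac12,\frac32]$ on $[-R,R]$.

Let $\psi_j$ be the increasing map for which $Y_j=\psi_j(Z_j)$ has density $\bar q_j$, and put $U=Y-V$. The vectors $Y,V,U$ are separable, and
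$$\|V-Z\|_6\le\frac{Cd}{\sqrt n},\qquad\|Z\|_6+\|V\|_6+\|Y\|_2\le C\sqrt d,\qquad\|V\|_\infty+\|Y\|_\infty\le CR\sqrt d .$$
So (8) holds on the convex hull of $0$, $V$ and $Y$.

Write $\operatorname{Ent}(Y)=\int\bar q\log\bar q$ and $P(Y)=E\log\pi(\theta(Y))-\log\pi(\hat\theta)$, and similarly for other vectors. By (5), minimising $\mathcal J$ over the latent factors leaves $\mathcal F=\operatorname{Ent}-\Phi-P$. Since $V$ has a product law, Lemma 3 gives
$$\mathcal F(Y)\le J+O(n^{-10})\le\mathcal F(V)+O(n^{-10}).\tag{11}$$

**Step 2: the entropy.** Define
$$w_j=\frac{Z_j}{t_j'(Z_j)}+\frac{t_j''}{t_j'(Z_j)^2},\qquad\mathcal E=\operatorname{Ent}(Y)-\operatorname{Ent}(V)+E[w\cdot U].$$
Monotone change of variables gives $\bar q_j(\psi_j)\psi_j'=\varphi_R$ almost everywhere. Therefore
$$\operatorname{Ent}(Y_j)-\operatorname{Ent}(V_j)=-E\log\frac{\psi_j'}{t_j'}\ge-E\frac{\psi_j'-t_j'}{t_j'}\ge-\int_{-R}^R\frac{\varphi_R}{t_j'}\,d(\psi_j-t_j).$$
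The last step holds because the singular part of $d\psi_j$ is nonnegative. Integration by parts turns the right side into $-E[w_jU_j]+O(Re^{-R^2/2})$. Hence
$$\mathcal E\ge-Cn^{-10}.\tag{12}$$
Since $t_j'=1+\tau_jz/3$, we have $w_j=Z_j-\frac{\tau_j}3(Z_j^2-1)+O(\tau_j^2(1+|Z_j|^3))$. So
$$w_j=Z_j-\frac{\tau_j}3h_j+e_j,\qquad\|e\|_2\le C\sqrt d/n.\tag{13}$$

**Step 3: local convexity.** By Lemma 2, $-\Phi''(0)[U,U]\ge c\|U\|_2^2$. Apply (8) with exponents $(\infty,2,2)$. At every point of the segment from $V$ to $Y$, the quantity $\Phi''[U,U]$ differs from $\Phi''(0)[U,U]$ by at most $CR\sqrt{d/n}\,\|U\|_2^2$. For small $c_0$ it follows that
$$\Phi(Y)-\Phi(V)\le\Phi'(V)[U]-c\|U\|_2^2.\tag{14}$$

**Step 4: the linear terms cancel.** Define the remainders
$$r_1=\int_0^1(1-t)\big\{\Phi'''(tV)-\Phi'''(0)\big\}[V,V,U]\,dt,\qquad r_2=P(Y)-P(V)-\nabla\log\pi(\hat\theta)\cdot\Delta EU .$$
Taylor's formula gives
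$$\Phi'(V)[U]=\Phi''(0)[V,U]+\tfrac12\Phi'''(0)[V,V,U]+r_1 .$$
By (8), replacing $[V,V,U]$ by $[Z,Z,U]$ costs at most
$$Cn^{-1/2}\|V-Z\|_4\|V+Z\|_4\|U\|_2\le Cd^{3/2}n^{-1}\|U\|_2 .$$
By Lemma 2,
$$\begin{aligned}
&\Phi''(0)[V,U]+\tfrac12\Phi'''(0)[Z,Z,U]+\nabla\log\pi(\hat\theta)\cdot\Delta EU\\
&\qquad=-\sum_jE\Big[\Big(Z_j+\frac{\tau_j}6h_j-\frac{\tau_j}2h_j\Big)U_j\Big]+\Big\{\Delta\nabla\Big(\log\pi-\frac v2\log\det D\Big)(\hat\theta)-A\mu\Big\}\cdot EU .
\end{aligned}$$
We have $A\mu=\Delta Hb$. By the definition of $b$, the vector in braces is a multiple of $1-v$ and is negligible. By (13), the first term is $-E[w\cdot U]+O(\sqrt d/n)\|U\|_2$. Combining this with (11) and (14),
$$\mathcal E+c\|U\|_2^2\le Cd^{3/2}n^{-1}\|U\|_2+|r_1|+|r_2|+Cn^{-10}.\tag{15}$$

If $m=3$, then (8) and (R1) give
$$|r_1|\le Cn^{-1/2}\|V\|_4^2\|U\|_2,\qquad|r_2|\le Cdn^{-1/2}\|U\|_2 .$$
If $m=4$, they give
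$$|r_1|\le Cn^{-1}\|V\|_6^3\|U\|_2,\qquad|r_2|\le Cdn^{-1}(\|V\|_2+\|Y\|_2)\|U\|_2 .$$
In both cases
$$|r_1|+|r_2|\le C\varepsilon\|U\|_2.\tag{16}$$
The rest of the proof works for any $\varepsilon\in[d^{3/2}/n,\,d/\sqrt n]$ that satisfies (16). From (12), (15) and (16),
$$\|U\|_2\le C\varepsilon,\qquad|\mathcal E|\le C\varepsilon^2.\tag{17}$$

**Step 5: conclusion.** We have $EV=\mu$ and $\operatorname{sd}(V_j)=1+O(1/n)$. So (17) and Lemma 3 bound the first two terms of (3).

By change of variables and the symmetry of $Z_j$, up to a negligible error,
$$\mathrm{KL}\big(V\|\mathcal N(\mu,I)\big)=\sum_jE\Big[\frac{\tau_j^2h_j^2}{72}-\log\Big(1+\frac{\tau_jZ_j}3\Big)\Big]=\frac{|\tau|^2}{12}+O(d/n^2).$$
By (13) and (17),
$$\mathrm{KL}\big(Y\|\mathcal N(\mu,I)\big)-\mathrm{KL}\big(V\|\mathcal N(\mu,I)\big)=\mathcal E+E[(V-\mu-w)\cdot U]+\tfrac12\|U\|_2^2=O(\varepsilon^2+|\tau|\varepsilon).$$
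With Lemma 3, this gives $\mathrm{KL}(\hat Q\|Q_b)=|\tau|^2/12+O(\varepsilon^2+|\tau|\varepsilon)$.

For any centre $\theta'$ and positive diagonal matrix $D'$, put $\varrho_j=\sigma_j^2D_j'/D_j$. Since Gaussian log-densities are quadratic,
$$\mathrm{KL}\big(\hat Q\|\mathcal N(\theta',(nD')^{-1})\big)=\mathrm{KL}(\hat Q\|\hat N)+\frac n2\big|D'^{1/2}(\hat\theta_{VB}-\theta')\big|^2+\frac12\sum_j(\varrho_j-1-\log\varrho_j).\tag{18}$$
For $Q_b$ the last two terms are $O(\varepsilon^2)$. Hence $\mathrm{KL}(\hat Q\|\hat N)=|\tau|^2/12+O(\varepsilon^2+|\tau|\varepsilon)$. Taking square roots, separately for $|\tau|\le\varepsilon$ and $|\tau|>\varepsilon$, completes (3).

Finally, apply (18) to $Q_x$. The square roots of its three terms form a vector in $\mathbb R^3$, and (4) follows from (3) by the triangle inequality. ∎

## 6. Proof of Theorem 2

Constants may now depend on $d$, the model, the prior and the law of the data.

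**Condition R(3).** Put $\Gamma(x)=\sup_{B^*}\|\nabla^3l(\cdot,x)\|+K(x)^{3/4}$, which lies in $L^{4/3}$. The von Bahr–Esseen inequality [11] states that $\mathbb E|\sum\eta_i|^p\le2\sum\mathbb E|\eta_i|^p$ for independent centred $\eta_i$ and $1\le p\le2$. Together with Chebyshev's inequality, it shows that outside an event of probability $Cn^{-1/3}$,
$$n^{-1}\sum_i\Gamma(X_i)\le C,\qquad -n^{-1}\nabla^2\ell(\theta^*)\ \text{lies between }\tfrac12H^*\text{ and }2H^* .$$
So, for some fixed $a$ and $\delta$, the bounds in (R1) hold on $\{|\theta-\theta^*|\le2\delta\}\subset B^*$.

Apply (A4) with $\eta=\delta/2$. Outside another event of probability $Cn^{-1/3}$, the MLE is unique and lies within $\delta/2$ of $\theta^*$. Moreover $f\le Ce^{-cn}\pi$ on $B^c$, which gives (R3) for large $n$ after decreasing $a$. The integrals in (1) are at most $K(X_i)^{3/4}$, and (2) follows once $n\ge d^3$. Thus R(3) holds with probability at least $1-Cn^{-1/3}$. Small $n$ is absorbed into $C$.

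**Part (a).** The first two bounds follow from Theorem 1. Strong concavity gives $|\hat\theta-\theta^*|\le|\nabla\ell(\theta^*)|/(an)$. We also have
$$|D_j(\theta^*;x)|\le\|\nabla^2l(\theta^*,x)\|+K(x)^{1/2}\in L^2,\qquad|\nabla D_j(\theta;x)|\le C\,\Gamma(x).$$
By Chebyshev's inequality, $\|D-D^*\|\le CM/\sqrt n$ outside a further event of probability $CM^{-2}$. Now use (3) and (18) with $\theta'=\hat\theta$ and $D'=D^*$, and note that $n^{-1/3}\le M^{-2}$.

**Part (b).** We first show that (16) holds with some $\varepsilon=o_P(n^{-1/2})$. The vectors $\theta(Y)$ and $\theta(tV)$, $0\le t\le1$, are uniformly within $C\sqrt{\log n/n}$ of $\hat\theta$, and $\hat\theta\to\theta^*$ in probability. Continuity of $\nabla\log\pi$ therefore handles $r_2$.

For $r_1$, consider the contribution of one observation,
$$\phi_x(\vartheta)=El(\vartheta,x)+\log\int e^{E\log p(s\mid x,\vartheta)}ds .$$
Let $\omega_\eta(x)$ be the supremum of $|\{\phi_x'''(\vartheta)-\phi_x'''(\theta^*)\}[U_1,U_1,U_2]|$ over $\|\vartheta-\theta^*\|_\infty<\eta$, $\|U_1\|_4\le1$ and $\|U_2\|_2\le1$. This function is measurable, since simple vectors with rational values and probabilities suffice. The proof of Lemma 1(i) shows that $\omega_\eta(x)\to0$ as $\eta\to0$ whenever $K(x)<\infty$.

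By (6) and the bound $\nu_i^\vartheta\le C\,Ep_i^\vartheta$, the form $\phi_{X_i}'''(\theta(tV))$ has norm at most $C\,\Gamma(X_i)$ over these directions. So for each small fixed $\eta$, with probability tending to one,
$$|r_1|\le\frac C{\sqrt n}\,\|U\|_2\cdot\frac1n\sum_i\min\{\omega_\eta(X_i),\Gamma(X_i)\}.$$
By dominated convergence, the expectation of this average tends to zero with $\eta$. Thus (3) holds with $\varepsilon=o_P(n^{-1/2})$.

The summands defining $H$, $D$, $\nabla D_j$ and $T$ are continuous in $\theta$ and have integrable envelopes. The uniform law of large numbers gives $b\to b^*$ and $\kappa\to\kappa^*$ in probability. This proves the first two limits.

Finally, $\sqrt n(\hat\theta-\theta^*)=(H^*)^{-1}\nabla\ell(\theta^*)/\sqrt n+o_P(1)$. The mean value theorem and the central limit theorem then give $\big(\sqrt n(D_j/D_j^*-1)\big)_j\Rightarrow\xi$. Since $\sigma_j=1+o_P(n^{-1/2})$, in (18) we have $\big(\sqrt n(\varrho_j-1)\big)_j\Rightarrow-\xi$. So $n$ times the last term of (18) converges in law to $|\xi|^2/4$. ∎

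## 7. Proof of Theorem 3

Put $g(t)=\log(1+e^t)$ and $\alpha_i(\theta)=\theta\cdot X_i-|\theta|^2/2$. Then
$$\Lambda_n(\theta):=\frac{\ell(\theta)-\ell(0)}n=\frac1n\sum_ig(\alpha_i(\theta))-\log2,\qquad\lambda_i(\theta,s)=s\alpha_i(\theta)-g(\alpha_i(\theta)).$$

**Derivative bounds.** By the Chevet–Gordon inequality [12], the $\ell_2\to\ell_4$ norm of an $n\times d$ standard Gaussian matrix has mean at most $\sqrt d+(3n)^{1/4}$. This norm is a $1$-Lipschitz function of the entries. Since $d^2\le n$, Gaussian concentration gives, with probability at least $1-e^{-\sqrt n/2}$,
$$\sup_{|u|=1}\frac1n\sum_i(u\cdot X_i)^4\le C.\tag{19}$$
We work on this event. On any ball of fixed radius, the $k$th derivatives of $\lambda_i$ and $g(\alpha_i)$ in unit directions $u_1,\dots,u_k$ are at most $C\prod_l(1+|u_l\cdot X_i|)$. By (19) and Hölder's inequality, (R2) and the upper bounds in (R1) hold there with $m=4$.

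**Large parameters.** Let $\theta=ru$ with $|u|=1$ and $r\ge1$, and put $z=u\cdot X_i$. If $z\le r/4$, then $g(\alpha_i)\le e^{-r^2/4}$. Otherwise $g(\alpha_i)\le\log2+z^2/2\le Cz^4/r^2$. By (19), there is an absolute $r_0\ge3$ such that $\Lambda_n(\theta)\le-1/2$ for $|\theta|\ge r_0$, while $\Lambda_n(0)=0$.

**Bounded parameters.** Under the law $P_\theta$ of $X$, the cumulant generating function of $X-\theta/2$ at $u$ is at most $|u|^2(1+|\theta|^2/4)/2$. The variational formula for KL therefore gives, with $\Lambda=\mathbb E\Lambda_n$,
$$\Lambda(\theta^*)-\Lambda(\theta)=\mathrm{KL}(P_{\theta^*}\|P_\theta)\ge\frac{|\theta-\theta^*|^2}{8+2|\theta|^2}\ge c_1|\theta-\theta^*|^2\qquad(|\theta|\le r_0).$$
On this ball $\Lambda_n$ and $\Lambda$ are $C$-Lipschitz, and each $g(\alpha_i(\theta))$ is $C$-sub-Gaussian. For fixed $\eta>0$, a net argument gives $\sup|\Lambda_n-\Lambda|\le\eta$ outside an event of probability $(C/\eta)^de^{-cn\eta^2}$.

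A second difference with step $t\le1$ now yields
$$\nabla^2\Lambda_n(\theta^*)[u,u]\le-2c_1+4\eta/t^2+Ct\qquad(|u|=1).$$
Choose $t$, and then $\eta$, so that this is at most $-c_1$. The third-derivative bound gives $-\nabla^2\Lambda_n\succeq(c_1/2)I$ on $\{|\theta-\theta^*|\le2\delta\}$, for an absolute $\delta$ that does not depend on $\eta$.

The MLE satisfies $c_1|\hat\theta-\theta^*|^2\le2\eta$. After decreasing $\eta$, we have $|\hat\theta-\theta^*|\le\delta/2$ and $\Lambda_n\le\Lambda_n(\hat\theta)-c$ on $B^c$. So $f\le Ce^{-cn-|\theta|^2/2}$ on $B^c$, and the integral in (R3) is at most $e^{Cd-cn}$. This proves R(4).

**The bias.** The complete-data log-likelihood is $-|x-s\theta|^2/2$ plus a constant. Hence $\kappa=0$ and $D(\theta)=\bar p(\theta)I$, where $\bar p=n^{-1}\sum_ig'(\alpha_i)\in(0,1)$. Thus
$$Hb=-\hat\theta-\frac d2\,\frac{\nabla\bar p(\hat\theta)}{\bar p(\hat\theta)} .$$
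Writing $\alpha_i=\alpha_i(\theta^*)$, we have
$$\theta^*\cdot\nabla\bar p(\theta^*)=\frac1n\sum_ig''(\alpha_i)\big(\alpha_i-\tfrac12\big).$$
The law of $\alpha_i$ is the symmetric mixture $\frac12\mathcal N(-\frac12,1)+\frac12\mathcal N(\frac12,1)$, and $g''$ is even. So the summands, which are bounded, have mean $-\frac12\mathbb Eg''(\alpha_1)$. This is a negative absolute constant. By Hoeffding's inequality, their average is at most $-c$ with probability at least $1-e^{-cn}$.

By (19), $\nabla\bar p$ is $C$-Lipschitz near $\theta^*$. For small $\eta$ we therefore get $\theta^*\cdot Hb\ge cd-2$. So $|b|\ge cd$ for $d\ge d_0$.

Theorem 1 gives $|\hat\theta_{VB}-\hat\theta-b/n|\le C(d/n)^{3/2}$. This proves the first pair of inequalities. Both upper bounds on KL follow from (4).

For the lower bound, $\hat Q$ is Gaussian by conjugacy, and its variances are at most $C/n$ by (3). It therefore gives the half-space $\{\theta:(\theta-\hat\theta)\cdot(\hat\theta_{VB}-\hat\theta)>0\}$ mass at least $\frac12+cd/\sqrt n$. Every nondegenerate $\mathcal N(\hat\theta,\Sigma)$ gives it mass $\frac12$. Pinsker's inequality completes the proof. ∎

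## 8. Why the latent moment condition must be strengthened

Assumption A3 of [1] asks that $\log p(s\mid x,\theta)$ be thrice differentiable near $\theta^*$. It requires finite fourth moments of the derivatives at $\theta^*$, a square-integrable envelope for the third derivative, and a Lipschitz expected Hessian. All these expectations are taken under $\theta^*$. The following example shows that this does not suffice.

Let $X\sim\mathcal N(\theta,1)$, with the uniform prior on $\Theta=[-\frac12,\frac12]$ and $\theta^*=0$. Assumptions A1 and A2 of [1] hold. Given $\theta$, let $S$ be independent of $X$, with an atom of mass $\frac12-\theta^2$ at a separate point and with density
$$p_0(s)+\chi\big((s-\theta)/\theta^2\big),\qquad0<|s|\le1 .$$
Here $p_0\propto e^{-1/|s|}$ has mass $\frac12$. The function $\chi$ is a probability density supported in $[-1,1]$ that is the twelfth power of a smooth function. The second term is defined to be $0$ at $\theta=0$.

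That term vanishes unless $\theta\in I_s=\{\theta\in\Theta:|s-\theta|\le\theta^2\}$, and on $I_s$ we have $|\theta|/2\le|s|\le3|\theta|/2$. Since $|\chi^{(k)}|\le C\chi^{1-k/12}$ for $k\le3$, the third derivative of the log-density is at most $C|s|^{-6}p_0(s)^{-1/4}$. This is square-integrable against $p_0$. The derivatives at $\theta=0$ vanish except at the atom, where they are bounded for all $\theta$. So A3 of [1] holds.

Let $q$ be a law on $\Theta$ with $\sup_sq(I_s)\le\frac12$, and let $\zeta(q)=\int\exp\{E_q\log p(s\mid\theta)\}\,ds$. The continuous part of $\zeta(q)$ is at least $\frac12$. By convexity of the exponential, it is at most
$$\int p_0\,(C/p_0)^{q(I_s)}ds\le\frac12+C\int p_0^{1/2}\,q(I_s)\,ds\le\frac12+CE_q\theta^4 .$$
The atom contributes $\frac12-E_q\theta^2+O(E_q\theta^4)$. Let $\Pi_n$ be the posterior of $\theta$. By (5), the profiled objective at $q$ is
$$\mathrm{KL}(q\|\Pi_n)+nE_q\theta^2+O(nE_q\theta^4)=\mathrm{KL}(q\|\tilde Q)+\text{const}+O(nE_q\theta^4),$$
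where $\tilde Q$ is $\mathcal N(\bar X/3,1/(3n))$ conditioned on $\Theta$.

Testing $\tilde Q$ shows that the minimum is $O_P(1)$. Then (9) gives $\hat Q\le O_P(1)\,\Pi_n$. It follows that $\sup_s\hat Q(I_s)=o_P(1)$ and $E_{\hat Q}\theta^4=O_P(n^{-2})$. So the last display applies to $\hat Q$ as well, and optimality yields $\mathrm{KL}(\hat Q\|\tilde Q)=O_P(1/n)$.

The variational posterior is thus asymptotically centred at one third of the MLE $\bar X$. Since $\sqrt n\bar X\sim\mathcal N(0,1)$, the divergence $\mathrm{KL}(\hat Q\|Q^*)$ does not tend to zero in probability.
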